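\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Rigidity of the Fukaya category of a knot complement]
{Rigidity of the wrapped Fukaya category of a knot complement}
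\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Kim and Oh attached to a knot $K$ in a closed oriented $3$-manifold $M$ a wrapped Fukaya category $\WF(M\setminus K)$ and an $A_\infty$ algebra, that of the conormal $\nu^*T$ of the boundary torus, and proved that both are isotopy invariants. We prove a converse. For knots in $S^3$, two such categories are Morita equivalent if and only if the knot groups are isomorphic. The category alone determines a prime knot up to mirror image, and together with the object $\nu^*T$ it determines every knot up to mirror image. The main step is to show that every derived equivalence between the complex group algebras of two nontrivial knots comes from a group isomorphism, a character and a shift.

We also compute the $A_\infty$ algebra of $\nu^*T$. On nontrivial knots in $S^3$ it is formal over $\Z$ and takes exactly three values.
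\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Several complete invariants of knots have been extracted from the symplectic geometry of cotangent bundles. Shende \cite{Sh} proved with microlocal sheaves that the Legendrian conormal torus determines the knot. Ekholm--Ng--Shende \cite{ENS} obtained a complete invariant from the contact homology of this torus together with a cotangent fiber. Asplund \cite{As} described the wrapped Floer algebra of a fiber, stopped at the conormal, by loops in the complement, and Dattin \cite{Da} showed that the sutured Legendrian homology of a fiber is a complete invariant of hyperbolic knots. In these works a fiber, or the stalk functor it represents, belongs to the data, and the knot group enters through its endomorphisms.

Bae, Kim and Oh \cite{BKO1} work directly on $T^*(M\setminus K)$, with the kinetic energy Hamiltonian of a metric that is cylindrical near $K$. They construct an $A_\infty$ category $\WF(M\setminus K)$, whose objects are exact conical Lagrangians with compact projection, and they single out the conormal $\nu^*T$ of the boundary $T$ of a tubular neighborhood of $K$. Their main theorems say that the category and the $A_\infty$ algebra of $\nu^*T$ depend only on the isotopy class of $K$. In \cite{BKO2} they show that this algebra distinguishes hyperbolic knots from torus knots.

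The present article is concerned with how much the two invariants detect. The category comes with no preferred fiber, and the main point is that it needs none.

\subsection{The category $\WF(M\setminus K)$ as a knot invariant}

Write $G=\pi_1(M\setminus K)$, and let $P\subset G$ be the image of $\pi_1(T)$. Primes refer to a second knot $K'$. Two $A_\infty$ categories are \emph{Morita equivalent} if their categories of perfect modules are quasi-equivalent. Our first main theorem sharpens \cite[Theorem 1.1]{BKO1} to a classification.

\begin{thm}\label{thm:main}
Let $K,K'$ be unoriented knots in $S^3$.
\begin{enumerate}
\item $\WF(S^3\setminus K)$ and $\WF(S^3\setminus K')$ are Morita equivalent if and only if $G\cong G'$.
\item There is a Morita equivalence taking $\nu^*T'$ to $\nu^*T$, for some brane structures, if and only if $K'$ is isotopic to $K$ or to its mirror image.
\item If $K$ is prime, then the two categories are quasi-equivalent if and only if $K'$ is isotopic to $K$ or to its mirror image.
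\end{enumerate}
\end{thm}

The square knot and the granny knot have isomorphic groups, so the object $\nu^*T$ cannot be dropped from (2). The proof has a geometric half and an algebraic half. Let $F=T_q^*(M\setminus K)$ be a cotangent fiber.

\begin{thm}\label{thm:compute}
Let $M$ be closed and oriented, and let $M\setminus K$ be irreducible. Then $CW(F,F)\simeq\Z G$, and the Yoneda functor $L\mapsto CW(F,L)$ is a cohomologically fully faithful functor
\[
\WF(M\setminus K)\longrightarrow \Perf(\Z G).
\]
In particular it is a Morita equivalence. If $T$ is incompressible, it sends $\nu^*T$ to a shift of $\Ind_P^G\epsilon$ for some character $\epsilon:P\to\{\pm1\}$.
\end{thm}

\begin{thm}\label{thm:rigid}
Let each of $K,K'$ be a nontrivial knot in $S^3$ or a hyperbolic knot in a closed oriented $3$-manifold. Every invertible complex of $(\C G,\C G')$-bimodules is a shift of the bimodule $\C G$, with $G'$ acting through
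\[
g\longmapsto \chi(g)\varphi(g)
\]
for a group isomorphism $\varphi:G'\to G$ and a character $\chi:G'\to\C^\times$.
\end{thm}

Thus the group of autoequivalences of $\Perf(\C G)$ is $\Z\times(\Hom(G,\C^\times)\rtimes\Out G)$. By Mostow--Prasad rigidity, the category also determines the complement among hyperbolic knots in arbitrary $M$.

\begin{rem}
Theorem \ref{thm:compute} is the expected answer. Abouzaid \cite{Ab1,Ab2} proved the corresponding statement for closed manifolds, and we reduce to his theorem. Ganatra--Pardon--Shende \cite{GPS} proved it for their own wrapped category of the cotangent bundle of an arbitrary manifold. So Theorem \ref{thm:compute} confirms, up to Morita equivalence and for irreducible complements, the comparison anticipated in \cite[\S1.4]{BKO1}.

Theorem \ref{thm:rigid} is the main new ingredient. That a ring isomorphism of such group rings comes from a group isomorphism goes back to Higman \cite{Hi}, and his unit theorem is also used in \cite{ENS}. For a derived equivalence one must first show that it preserves the free module. This is not formal: the integral group ring of the trefoil already has non-free stably free modules \cite{BD}. Our use of the dualizing module is modeled on the use of the Serre functor by Bondal--Orlov \cite{BO}, and our descent to a subgroup on Green's correspondence \cite{Gr}.
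\end{rem}

\subsection{Computation of Knot Floer algebra}

The cohomology of $CW(\nu^*T,\nu^*T)$ is called the Knot Floer algebra in \cite{BKO1}, and is denoted by $HW(\del_\infty(M\setminus K))$. For countable cardinals $v,w$ let $\CH(v,w)$ be the graded ring with $\Z$-basis
\[
1\ \ (\text{degree }0),\qquad \vartheta,\ \xi_i\ \ (\text{degree }1),\qquad \vartheta\xi_i,\ \zeta_j\ \ (\text{degree }2).
\]
Here $i$ takes $v$ values, $j$ takes $w$ values, and the only nonzero products of basis elements of positive degree are $\vartheta\xi_i=-\xi_i\vartheta$.

\begin{thm}\label{thm:algebra}
Let $K$ be a nontrivial knot in $S^3$ or a hyperbolic knot in a closed oriented $3$-manifold. The $A_\infty$ algebra $CW(\nu^*T,\nu^*T)$ is formal over $\Z$, and
\[
HW(\del_\infty(M\setminus K))\cong
\begin{cases}
\CH(\infty,0)&\text{for torus knots},\\
\CH(\infty,\infty)&\text{for cable knots and composite knots},\\
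\CH(1,\infty)&\text{otherwise}.
\end{cases}
\]
These three rings are pairwise non-isomorphic. The Knot Floer algebra of the unknot has finite rank, so it differs from all three.
\end{thm}

The results of \cite{BKO2} give the additive structure for hyperbolic and torus knots, and the vanishing of the higher products on the reduced complex for hyperbolic knots. The product itself is left open there. Theorem \ref{thm:algebra} shows that all hyperbolic knots have the same $A_\infty$ algebra, in sharp contrast with Theorem \ref{thm:main}.

\subsection{$C^0$ estimates}

To reduce Theorem \ref{thm:compute} to a closed manifold we must keep holomorphic curves from crossing a hypersurface with a product collar. The maximum principle of \cite{BKO1} uses the whole cylindrical end. We need a variant that makes no assumption on what lies beyond the collar. It is stated in Section \ref{sec:data} and proved in Part 2.

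\subsection{Further perspective}

Two questions remain open. First, Theorem \ref{thm:main}(1) concerns Morita equivalence. The quasi-equivalence class of $\WF(S^3\setminus K)$ also records which perfect complexes are represented by embedded Lagrangians. We have not decided whether this separates composite knots with the same group, that is, whether (3) holds without primality. Second, our proof of Theorem \ref{thm:compute} uses nonpositive curvature and does not cover reducible complements, which do not occur for knots in $S^3$.

\subsection{Conventions}

We take from \cite{BKO1} the construction of the category, its sign conventions, and its invariance. In particular, changing the metric or the Floer data changes the category by a quasi-equivalence that is the identity on objects. As there, nondegeneracy is achieved by keeping the kinetic energy Hamiltonian and replacing Lagrangians by small generic admissible perturbations.

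Floer complexes have integer coefficients and are graded so that $\mathfrak m^k$ has degree $2-k$. A chord of $\nu^*T$ of Morse index $i$ then has degree $2-i$, whereas \cite{BKO2} gives it degree $i$. Modules are left modules, and we identify $(\C G,\C G')$-bimodules with $G\times G'$-modules. Cable knots have nontrivial companions.

\section{Geometric preliminaries}

\subsection{Peripheral subgroups}\label{sec:peripheral}

In this subsection $K$ is as in Theorem \ref{thm:rigid}. Its exterior is aspherical with incompressible boundary, so $G$ has cohomological dimension $2$ and $P\cong\Z^2$. The group $G$ is locally indicable \cite{HS}. Hence $\C G$ is a domain whose units are the nonzero multiples of group elements \cite{Hi}.

We say that $K$ is of \emph{Seifert type} if it is a torus, cable or composite knot in $S^3$, and of \emph{malnormal type} otherwise. For malnormal type we have $P\cap gPg^{-1}=1$ whenever $g\notin P$ \cite[Corollary 2, Theorem 3]{HW}, and we put $S=C=P$.

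For Seifert type, let $S\supset P$ be the group of the JSJ piece containing $T$, let $h$ be its regular fiber, and put $C=\langle h\rangle$. The piece is a torus knot space, a cable space or a composing space \cite[Lemma VI.3.4]{JS}. Accordingly $S$ is
\begin{equation}\label{eq:S}
\langle s_1,s_2\mid s_1^{p_1}=h=s_2^{p_2}\rangle,\qquad
\langle s,b\mid s^p=h,\ hb=bh\rangle,\qquad
\langle h\rangle\times\mathsf F_n .
\end{equation}
Here $p,p_1,p_2,n\ge2$, the $p_i$ are coprime, and $\mathsf F_n$ is free on $b_1,\dots,b_n$. The quotient $S/C$ is $\Z/p_1*\Z/p_2$, $\Z/p*\Z$ or $\mathsf F_n$, and its nontrivial conjugacy classes are infinite. The element $h$ is the cabling slope or the meridian. So it is primitive in $P$ and has infinite order in $H_1(G)$.

In both types $C$ is the center of $S$.

\begin{lem}\label{lem:groups}
\begin{enumerate}
\item If $g\notin S$, then $C\cap gSg^{-1}=1$ and $P\cap gPg^{-1}=1$. If $g\in S\setminus P$, then $P\cap gPg^{-1}=C$.
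\item There are infinitely many double cosets $PgP$ in $S$ if $K$ is of Seifert type, and infinitely many outside $S$ unless $K$ is a torus knot.
\end{enumerate}
\end{lem}

\begin{proof}
Let $o$ be the vertex of the JSJ Bass--Serre tree that corresponds to the outermost piece and is fixed by $P$.

(1) Only Seifert type needs proof. In the group of a JSJ piece, two distinct conjugates of boundary subgroups meet trivially if the piece is hyperbolic, and in the fiber subgroup if it is Seifert. This gives the last claim.

Let $g\notin S$. The JSJ graph of a knot in $S^3$ is a tree, so $d(o,go)\ge2$. An element of $C$ that fixes $go$ therefore fixes two edges at a neighbor of $o$. Since the fibers of adjacent Seifert pieces are not parallel, it is trivial. An element of $P$ that fixes $go$ fixes an edge at $o$, so it lies in $C$ and is trivial too.

(2) The group $S/C$ in Seifert type, and the group $G$ of a hyperbolic knot, are lattices in $PSL_2(\R)$ and $PSL_2(\C)$ in which $P$ gives a cusp subgroup. Put the cusp at $\infty$. The modulus of the lower left entry is constant on double cosets, and is unbounded on the powers of a loxodromic element. For a satellite knot, $d(o,go)$ is constant on double cosets, zero on $S$, and unbounded.
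\end{proof}

\subsection{Walls and convex models}

Put $N=M\setminus K$.

\begin{defn}
A \emph{wall} in a Riemannian manifold is a hypersurface $W$ together with a collar, closed as a subset, that is isometric to $W\times[-\delta,\delta]$.
\end{defn}

\begin{prop}\label{prop:model}
Let $N$ be irreducible and let $Z\subset N$ be compact. There are a cylindrical adjustment $g_0$ on $N$, a compact deformation retract $N_0\subset N$ containing $Z$ in its interior, an open set $U\supset N_0$, and an isometric embedding of $U$ in a closed oriented nonpositively curved $3$-manifold $Q$, with the following properties.
\begin{enumerate}
\item A geodesic of $N$ with endpoints in $N_0$ lies in $N_0$.
\item The map $\pi_1(N_0)\to\pi_1(Q)$ is injective. A geodesic of $Q$ with endpoints in $N_0$ that is homotopic, relative to its endpoints, into $N_0$ lies in $N_0$.
\item In each of $N$ and $Q$, the set $U$ is a component of the complement of finitely many walls whose collars miss $N_0$.
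\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $T$ is incompressible. By Leeb's theorems \cite[Theorems 3.2 and 3.3]{Le}, a Haken manifold with nonempty toral boundary has a nonpositively curved metric that is flat near its totally geodesic boundary. Put such a metric on the exterior bounded by $T$, and extend it as a product to the end $T\times[0,\infty)$ with coordinate $a$. For large $c$, let $N_0$ and $U$ be the complements of $\{a>c\}$ and $\{a\ge c+1\}$. Let $Q$ be the double of the complement of $\{a>c+2\}$. The wall is $\{a=c+1\}$. Property (1) holds because $a$ is affine along geodesics in the end.

Otherwise the exterior is a solid torus. Choose a smooth even convex function $\rho\geq0$ on $\R$ that vanishes exactly on $[-3,3]$, and set
\[
B=\{y\in\R^3\mid \rho(y_1)+\rho(y_2)+\rho(\max(y_3,0))=1\}.
\]
This is a smooth convex surface with a cylindrical end, on which $y_3$ is maximal along a flat square $[-3,3]^2$. Identify $N$ with $S^1\times B$, compatibly with the ends, so that $Z$ lies in the interior of $N_0=S^1\times[-1,1]^2$. Take $U=S^1\times(-2,2)^2$ and $Q=S^1\times(\R/8\Z)^2$. The walls are $\{y_i=\pm2\}$, $i=1,2$. The acceleration of a geodesic of $B$ points into the convex body, so $y_3$ is concave along it. A geodesic with endpoints on the flat square is therefore a straight segment in it, and (1) follows.

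In both cases (3) is clear, and $N_0$ is locally convex in $Q$. So each homotopy class of paths in $N_0$ contains a geodesic lying in $N_0$. Each homotopy class in $Q$ contains only one geodesic, which gives (2).
\end{proof}

\section{A choice of rescaling function $\eta$ on $\Sigma$}\label{sec:data}

The structure maps of \cite[\S\S3, 5]{BKO1} count solutions of
\begin{equation}\label{eq:CR}
(du-X_H\otimes\beta)^{(0,1)}_{\mathbf J}=0,\qquad H=\tfrac12|p|^2,
\end{equation}
on a boundary-punctured disc $\Sigma$. The disc is presented as a slit domain with coordinate $\tau+\sqrt{-1}\,t$, and $\beta=dt$. The boundary conditions and asymptotic chords are rescaled along the fibers, which does not change their projections. Over the cylindrical end, $\mathbf J=\psi_\eta^*J_{g_0}$. Here $J_{g_0}$ is the Sasakian almost complex structure, $\psi_\eta$ is multiplication by $\eta$ in the fibers, and $\eta$ is a positive function on $\Sigma$ equal to the weight $w^j$ on the $j$-th end.

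The interior values of $\eta$ are left free in \cite{BKO1}. We require
\begin{equation}\label{eq:eta}
\del\eta/\del t=0,\qquad \eta\text{ is constant near the tip of each slit}.
\end{equation}
On one domain, and locally in families, this is achieved by taking $\eta=w^0$ on a right half-plane containing all tips, and interpolating to $w^j$ as a function of $\tau$ on each incoming strip. Condition \eqref{eq:eta} is convex, and is preserved by rescaling and by gluing of slit domains. So the usual induction gives a consistent universal choice.

We call Floer data \emph{split} along a wall if $\mathbf J$ is the pullback by $\psi_\eta$ of the Sasakian structure over its collar, with $\eta$ as in \eqref{eq:eta}. Let $\pi$ be the projection to the base.

\begin{prop}[Horizontal $C^0$ bound]\label{prop:wall}
Let the Floer data be split along a wall $W$, and let $u$ solve \eqref{eq:CR}. If the projections of the boundary Lagrangians and of the asymptotic chords miss the collar of $W$, then $\pi\circ u$ misses $W$.
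\end{prop}

The proof is given in Section \ref{sec:C0}.

\part{Computation and rigidity of $\WF(M\setminus K)$}

\section{Comparison with a closed manifold}\label{sec:compare}

We use the following theorem for a closed oriented $3$-manifold $Q$. Since $w_2(Q)=0$, no background class appears.

\begin{thm}[Abouzaid \cite{Ab1,Ab2}]\label{thm:Ab}
The fiber $F$ generates $\mathcal W(T^*Q)$. There is a ring isomorphism $HW^*(F,F)\cong H_{-*}(\Omega_qQ)$ that respects the decompositions by homotopy classes of loops.
\end{thm}

Abouzaid uses almost complex structures that are cylindrical at infinity. For these, for the rescaled Sasakian ones, and along a homotopy between them, $-\theta\circ J$ is a positive multiple of $dH$ on each large level of $H$, where $\theta=p\,dq$. The integrated maximum principle \cite[Lemma 7.2]{AS} needs nothing more. By the usual continuation argument we may therefore define $\mathcal W(T^*Q)$ with the data of Section \ref{sec:data}.

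\begin{proof}[Proof of Theorem \ref{thm:compute}]
Perfectness and full faithfulness can be checked on finite sets of objects containing $F$, and they do not depend on the metric. Fix such a set, and apply Proposition \ref{prop:model} to the union $Z$ of the projections. Choose Floer data on $T^*N$ and $T^*Q$ that agree over $U$ and are split along the walls. Perturbations for regularity are made over $N_0$, whose interior every curve meets. Let
\[
\CA\subset\WF(N),\qquad \CB\subset\mathcal W(T^*Q)
\]
be the full subcategories on the chosen Lagrangians, and put $\Gamma=\pi_1(Q)\supset G$.

\emph{Step 1: $\CA$ is a direct summand of $\CB$.} Call a chord in $T^*Q$ \emph{inner} if its projection is homotopic into $N_0$ relative to its endpoints. By Proposition \ref{prop:model}(1) and (2), the inner chords are exactly the generators of $\CA$, and they project into $N_0$.

For a solution of \eqref{eq:CR}, the projected output is homotopic to a concatenation of the projected inputs with paths in $Z$. So the output is inner if all inputs are inner, and it is not inner if exactly one input is not. By Propositions \ref{prop:wall} and \ref{prop:model}(3), a solution in $T^*N$ or $T^*Q$ with inner asymptotics stays over $U$. These moduli spaces, with their gradings and orientations, are thus the same in both manifolds. Hence $\CA$ is an $A_\infty$ subcategory of $\CB$, and
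\begin{equation}\label{eq:split}
\CB=\CA\oplus\CA^\perp\qquad\text{as $\CA$-bimodules},
\end{equation}
where $\CA^\perp$ is spanned by the other chords.

\emph{Step 2: Yoneda modules.} Each class $\gamma\in\Gamma$ contains one geodesic loop, which is nondegenerate of index zero. So $\CB(F,F)$ is an ordinary ring with one generator for each $\gamma$. By Theorem \ref{thm:Ab} it is $\Z\Gamma$, and its subring $\CA(F,F)$ is $\Z G$.

Let $Y_{\CA}L$ and $Y_{\CB}L$ be the Yoneda modules of $L$ over $\Z G$ and $\Z\Gamma$. The complex $Y_{\CB}L$ is a direct sum indexed by $\Gamma/G$, according to the homotopy classes of chords. The summand of the trivial coset is $Y_{\CA}L$. Since $\gamma$ is a unit, it maps this summand quasi-isomorphically to that of $\gamma G$. Therefore
\begin{equation}\label{eq:ind}
\Ind_G^\Gamma Y_{\CA}L\simeq Y_{\CB}L .
\end{equation}
The functor $\RHom_G(Y_{\CA}L,-)$ is a retract of
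\[
\RHom_G(Y_{\CA}L,\Ind_G^\Gamma-)\simeq\RHom_\Gamma(Y_{\CB}L,\Ind_G^\Gamma-).
\]
The latter commutes with direct sums, because $Y_{\CB}L$ is perfect by Theorem \ref{thm:Ab}. So $Y_{\CA}L$ is perfect.

\emph{Step 3: Full faithfulness.} Consider
\[
\CB(L,L')\to\RHom_\Gamma(Y_{\CB}L,Y_{\CB}L')\to\RHom_G(Y_{\CA}L,Y_{\CB}L').
\]
The first map is a quasi-isomorphism because $F$ generates, and the second by \eqref{eq:ind}. In the bar model, the composite is given by structure maps whose other inputs all lie in $\CA$. It therefore respects the splittings of its source and target given by \eqref{eq:split}. So its component
\[
\CA(L,L')\to\RHom_G(Y_{\CA}L,Y_{\CA}L')
\]
is a quasi-isomorphism.

\emph{Step 4: The conormal.} Let $T$ be incompressible. In the metric of Proposition \ref{prop:model} it is totally geodesic, and the curvature is nonpositive. The homotopy classes of paths from $q$ to $T$ form the set $G/P$. Each contains exactly one geodesic perpendicular to $T$, which is nondegenerate of Morse index zero. The degree of a chord is a constant minus its Morse index \cite{APS}. So the Yoneda module of $\nu^*T$ is concentrated in one degree, with one generator for each coset. The group $G$ permutes these generators up to sign as it permutes the cosets. Such a module is $\Ind_P^G\epsilon$.
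\end{proof}

\section{Rigidity of the derived category}\label{sec:rigid}

In this section $K,K'$ are as in Theorem \ref{thm:rigid}, and $X$ is an invertible complex of $(\C G,\C G')$-bimodules. Thus $X$ is a perfect generator on each side, and its derived endomorphism algebra on each side is the group algebra acting on the other. Unadorned tensor products are over $\C$ and carry the diagonal action.

\subsection{The dualizing module}

Put
\[
D=\ker(\C[G/P]\to\C).
\]
As a $P$-module, $D$ is the permutation module on $G/P\setminus\{P\}$. Let $G'$ act trivially on $D$, and $G$ trivially on $D'$. We show in Appendix \ref{sec:appendix} that $D\otimes X\simeq D'\otimes X$. Taking cohomology and iterating, we obtain isomorphisms of $G\times G'$-modules
\begin{equation}\label{eq:serre}
D^{\otimes n}\otimes H^i(X)\cong D'^{\otimes n}\otimes H^i(X),\qquad n\geq1.
\end{equation}

For a subgroup $E\subset G$, a module $V$ is \emph{$E$-projective} if it is a summand of a module induced from $E$. Equivalently, the natural map $\Ind_E^GV\to V$ splits. We use the standard facts of relative homological algebra \cite{Ho}, in which resolutions consist of $E$-projectives and split over $E$. Tensoring with any module preserves such resolutions.

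Put $C_0=C$ for Seifert type and $C_0=1$ for malnormal type.

\begin{lem}\label{lem:relproj}
The module $D^{\otimes4}$ is $C_0$-projective.
\end{lem}

\begin{proof}
We first show that the trivial module, and hence every module, has relative projective dimension at most $3$. For malnormal type this holds because $G$ has cohomological dimension $2$.

For Seifert type, $S/C$ acts on a tree with finite stabilizers. The chain complex of the tree is a projective resolution of $\C$ over $\C[S/C]$. Inducing it from $S$ to $G$ gives a resolution of $\C[G/S]$ of length one by $C$-projectives. By Lemma \ref{lem:groups}(1), $\C[G/S]$ is, over $C$, the sum of a free module and the trivial module spanned by the coset $S$. So this resolution splits over $C$, and so does the augmentation $\C[G/S]\to\C$. The kernel of the augmentation is free over $C$, so a projective resolution of it of length two splits over $C$. The bound follows.

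Now the sequences
\[
0\to D^{\otimes(n+1)}\to\C[G/P]\otimes D^{\otimes n}\to D^{\otimes n}\to0
\]
split over $P\supset C_0$. The module $\C[G/P]\otimes D=\Ind_P^GD$ is a permutation module whose stabilizers are trivial or conjugate to $C_0$, by Lemma \ref{lem:groups}(1). So the middle terms are $C_0$-projective for $n\ge1$. Thus $D^{\otimes4}$ is a third relative syzygy of $D$.
\end{proof}

\subsection{Reduction to a projective bimodule}

\begin{prop}\label{prop:proj}
After a shift, $X$ is a bimodule that is finitely generated and projective on each side.
\end{prop}

\begin{proof}
As a $G$-module, $H^i(X)$ is a summand of $D'^{\otimes4}\otimes H^i(X)$. By \eqref{eq:serre} and Lemma \ref{lem:relproj} it is $C_0$-projective. Since $C_0$ is trivial or infinite cyclic, $H^i(X)$ has projective dimension at most one. So $X$ is, over $G$, the direct sum of its shifted cohomology modules. Its endomorphism ring is a domain, so $X$ is indecomposable. After a shift it is therefore a module, finitely generated because it is perfect. For malnormal type we are done.

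For Seifert type, finite generation shows that $X$ is a summand of $\Ind_C^GV$ for a finitely generated $\C[h^{\pm1}]$-module $V$. Write $V$ as the sum of a free module and a finite-dimensional module $V_t$. For a $G$-module $Y$, let $Y_t$ be the intersection of the kernels of all maps $Y\to\C G$. This is an additive functor, and $(\Ind_C^GV)_t=\Ind_C^GV_t$. Hence $X_t$ is a summand of $\Ind_C^GV_t$, and $X/X_t$ is projective. By indecomposability, either $X$ is projective or $X=X_t$.

Since $h$ has infinite order in $H_1(G)$, there is a character $\chi$ of $G$ such that $\chi(h)$ is not an eigenvalue of $h$ on $V_t$. Then
\[
\RHom_G(\Ind_C^GV_t,\chi)=\RHom_C(V_t,\chi)=0 .
\]
As $X$ is a generator, this excludes $X=X_t$. The same argument applies to $G'$.
\end{proof}

\subsection{Descent to the subgroup $S$}

From now on $X$ is as in Proposition \ref{prop:proj}. In particular it is torsion-free over $\C C'$. For $E=1$ or $E=C$, the ring $\C[C'\times E]$ is a Laurent polynomial ring. We write $t_E$ for the torsion submodule over it.

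\begin{lem}\label{lem:torsion}
Suppose that $\Ind_E^GX\to X$ splits over $C'\times G$. Then $X$ is a $C'\times G$-summand of $\Ind_E^G(t_EX)$. In particular $E\ne1$.
\end{lem}

\begin{proof}
It suffices to show that every $C'\times G$-map $X\to\Ind_E^G(X/t_EX)$ vanishes, for then the splitting lands in $\Ind_E^G(t_EX)$. Since $X$ is finitely generated over $G$, such a map lands in $\Ind_E^GV$ for a finitely generated torsion-free $\C[C'\times E]$-module $V$. This $V$ embeds in a free module, so we need only consider maps $X\to\C[C'\times G]$. The image of such a map is finitely generated over $G$, hence supported over a finite subset of $C'$. It is also invariant under the infinite group $C'$, so it is zero. The last claim holds because $t_1X=0$ and $X\neq0$.
\end{proof}

\begin{lem}\label{lem:splits}
The knots $K,K'$ are both of Seifert type or both of malnormal type, and $\Ind_C^GX\to X$ splits over $C'\times G$.
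\end{lem}

\begin{proof}
Suppose $K'$ is of Seifert type. Then $C'$ fixes every point of $S'/P'$, so $D'$ has a trivial summand over $C'$. Hence $X$ is a $C'\times G$-summand of $D'^{\otimes4}\otimes X\cong D^{\otimes4}\otimes X$. By Lemma \ref{lem:relproj}, $\Ind_{C_0}^GX\to X$ splits over $C'\times G$. Lemma \ref{lem:torsion} gives $C_0\ne1$, so $K$ is of Seifert type and $C_0=C$.

By symmetry, the only other possibility is that both knots are of malnormal type. Then $C=P$ and $C'=P'$. We must split
\[
0\to D\otimes X\to\Ind_P^GX\to X\to0
\]
over $P'\times G$. By \eqref{eq:serre}, and because $X$ is finitely generated projective over $G$,
\[
\Ext^1_{P'\times G}(X,D\otimes X)\cong\Ext^1_{P'\times G}(X,D'\otimes X)\cong H^1(P';D'\otimes\End_G(X)).
\]
By malnormality $D'$ is free over $P'\cong\Z^2$, and hence so is $D'\otimes\End_G(X)$. The first cohomology of $\Z^2$ with free coefficients vanishes.
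\end{proof}

Let $X_0=t_CX$ be the torsion submodule of $X$ over $\C[C\times C']$. This definition is symmetric in the two knots. Since $C\times C'$ is central in $S\times S'$, the subspace $X_0$ is an $S\times S'$-submodule.

\begin{prop}\label{prop:green}
We have $X=\Ind_S^GX_0=\Ind_{S'}^{G'}X_0$, and $X_0$ is an invertible $(\C S,\C S')$-bimodule.
\end{prop}

\begin{proof}
For each $C'\times G$-module $Y$ there is a natural map
\begin{equation}\label{eq:counit}
\Ind_S^G(t_CY)\to Y.
\end{equation}
Take $Y=\Ind_C^GX_0=\Ind_S^GV$, where $V=\Ind_C^SX_0$. Over $C\times C'$, the module $V$ is a sum of copies of $X_0$, so it is torsion. By Lemma \ref{lem:groups}(1), $C$ permutes the other summands $gV$, $g\notin S$, freely. They therefore form a sum of modules $\C C\otimes V$, with $C$ acting on the first factor and $C'$ on the second. These are torsion-free, because $V$ is torsion-free over $\C C'$. So $t_CY=V$, and \eqref{eq:counit} is an isomorphism for $Y$. By Lemmas \ref{lem:torsion} and \ref{lem:splits}, $X$ is a summand of $Y$. Hence \eqref{eq:counit} is an isomorphism for $X$. Symmetry gives the second equality.

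It follows that $X_0$ is finitely generated and projective over $\C S$ and over $\C S'$. It is nonzero, hence faithful over both domains. An $S$-endomorphism of $X_0$ induces a $G$-endomorphism of $X$, which is given by some $r\in\C G'$ preserving $X_0$. Since $X=\Ind_{S'}^{G'}X_0$ and $X_0$ is faithful, $r\in\C S'$. So each of $\C S,\C S'$ is the full commutant of the other on $X_0$. By Morita's theorem, $X_0$ is invertible.
\end{proof}

\subsection{Freeness}

\begin{prop}\label{prop:free}
The module $X_0$ is free of rank one over $\C S$. If $K$ is of Seifert type, then $K$ and $K'$ fall under the same case of \eqref{eq:S}.
\end{prop}

\begin{proof}
For malnormal type, $X_0$ is an invertible bimodule between commutative rings, so it has rank one. The ring $\C P$ is factorial, so $X_0$ is free.

Assume Seifert type, and write $\Lambda=\C S$ and $\Lambda'=\C S'$. The center of $\Lambda$ is $R=\C[h^{\pm1}]$, since $S/C$ has infinite nontrivial conjugacy classes. The bimodule $X_0$ identifies $R$ with the center of $\Lambda'$. Let $\K=\C(h)$, and write a subscript $\K$ for $\K\otimes_R-$.

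\emph{Step 1: The generic fiber.} By \eqref{eq:S}, $\Lambda_\K$ is the coproduct over $\K$ of the rings
\[
\C(s_1),\ \C(s_2);\qquad \C(s),\ \K[b^{\pm1}];\qquad\text{or}\qquad \K[b_1^{\pm1}],\dots,\K[b_n^{\pm1}].
\]
For a coproduct of principal ideal domains over a field, finitely generated projective modules are free. Its unit group is the free product of the unit groups of the factors, amalgamated over the units of the field. See \cite{Be} and \cite[Chapter 5]{Co}.

So $(X_0)_\K$ is free. It has rank one, because its endomorphism ring $\Lambda'_\K$ is a domain. Choosing a generator, we view $X_0$ as a left $\Lambda$-submodule of $\Lambda_\K$. Then $\Lambda'$ acts by right multiplication through a $\K$-algebra isomorphism $\sigma:\Lambda'_\K\to\Lambda_\K$. Changing the generator composes $\sigma$ with an arbitrary inner automorphism.

\emph{Step 2: We can arrange $\sigma(\Lambda')=\Lambda$.} In the three cases, $\Lambda_\K^\times/\K^\times$ is
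\[
U_1*U_2,\qquad U_1*\Z,\qquad \mathsf F_n.
\]
Each $U_i$ has the form $\C(s)^\times/\C(s^p)^\times$, so it is abelian and not cyclic. By Kurosh's theorem, $S$ and $S'$ fall under the same case. The automorphism groups of $U_1*U_2$ and $U_1*\Z$ are generated by inner automorphisms, automorphisms and permutations of the factors, and, for $U_1*\Z$, the maps $b\mapsto\alpha b$ with $\alpha\in U_1$; see \cite{Gi}. After an inner automorphism we therefore have the following.
\begin{itemize}
\item For torus knots, $\sigma$ maps the fields $\C(s_i')$ onto the fields $\C(s_i)$, in some order.
\item For cable knots, $\sigma$ maps $\C(s')$ onto $\C(s)$, and $\sigma(b')=\alpha b^{\pm1}$ with $\alpha\in\C(s)^\times$.
\item For composite knots, $\sigma(b_j')=\alpha_jw_j$, where $\alpha_j\in\K^\times$ and the $w_j$ form a basis of $\mathsf F_n$.
\end{itemize}
The integral closure of $R$ in $\C(s)$ is $\C[s^{\pm1}]$, and $\sigma$ respects integral closures. This settles torus knots.

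In the other two cases, let $e$ be the homomorphism from $\Lambda_\K$ onto $\C(s)$, respectively $\K$, that sends $b$, respectively every $b_j$, to $1$. Then $e(X_0)$ is a nonzero fractional ideal of the principal ideal domain $e(\Lambda)$. It is stable under multiplication by $\alpha^{\pm1}$, respectively $\alpha_j^{\pm1}$. So $\alpha$ is a unit of $\C[s^{\pm1}]$, respectively each $\alpha_j$ is a unit of $R$. Hence $\sigma(\Lambda')=\Lambda$.

\emph{Step 3: Invertible ideals.} Now $X_0$ is an invertible $\Lambda$-sub-bimodule of $\Lambda_\K$. So is
\[
X_0^*=\{y\in\Lambda_\K\mid X_0y\subset\Lambda\}\cong\Hom_\Lambda(X_0,\Lambda),
\]
and $X_0X_0^*=\Lambda$ because $X_0$ is a generator. Both are finitely generated, and $\Lambda$ is free over the principal ideal domain $R$. Multiplying by elements of $\K^\times$, we turn them into two-sided ideals $I,I^*$ of $\Lambda$, neither contained in $(h-\lambda)\Lambda$ for any $\lambda\in\C^\times$. Then $II^*=f\Lambda$ for some nonzero $f\in R$.

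Twisting by a character of $S$ that takes the value $\lambda$ on $h$ gives $\Lambda/(h-\lambda)\cong\C[S/C]$. This ring is prime by Connell's theorem \cite{Con}, since $S/C$ has no nontrivial finite normal subgroup. So the product of the images of $I$ and $I^*$ in it is nonzero, and $f(\lambda)\ne0$. Thus $f$ is a unit of $R$, and $\Lambda=II^*\subset I$. Hence $X_0\cong I=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Propositions \ref{prop:proj}, \ref{prop:green} and \ref{prop:free}, a shift of $X$ is free of rank one over $\C G$. The right action is then an algebra isomorphism $\C G'\to\C G$. All units are multiples of group elements, so it has the form $g\mapsto\chi(g)\varphi(g)$ with $\varphi$ an isomorphism.
\end{proof}

\subsection{Wrap-up of the proof of Theorem \ref{thm:main}}

If $G\cong G'$, Theorem \ref{thm:compute} gives a Morita equivalence. If $K'$ is isotopic to $K$ or its mirror image, a diffeomorphism of $S^3$ carries $(K',T')$ to $(K,T)$. Its cotangent lift transports all the data and gives a quasi-equivalence taking $\nu^*T'$ to $\nu^*T$. This proves the three ``if'' statements.

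Conversely, by Theorem \ref{thm:compute} a Morita equivalence is given by an invertible complex of $(\Z G,\Z G')$-bimodules \cite{Ke}. Let $X$ be its complexification. By Appendix \ref{sec:appendix}, if one knot is trivial then so is the other. Assume both are nontrivial. Theorem \ref{thm:rigid} gives an isomorphism $\varphi:G'\to G$, which proves (1).

If $K$ is prime, then so is $K'$, by Lemma \ref{lem:splits} and Proposition \ref{prop:free}. Prime knots with isomorphic groups agree up to mirror image \cite{Wh,GL}. This proves (3).

Finally, suppose the equivalence takes $\nu^*T'$ to $\nu^*T$. By Theorems \ref{thm:compute} and \ref{thm:rigid}, the complexification of $\Ind_P^G\epsilon$ is induced from a character of $\varphi(P')$. In particular it contains a $\varphi(P')$-eigenvector. The support of this vector is a finite $\varphi(P')$-invariant subset of $G/P$, which is fixed pointwise by a subgroup of rank two. By Lemma \ref{lem:groups}(1), the support is a single point $gP$. So $\varphi(P')\subset gPg^{-1}$.

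By symmetry, $P\subset g'\varphi(P')g'^{-1}$ for some $g'\in G$. Then $P\subset(g'g)P(g'g)^{-1}$, so $g'g\in P$ by Lemma \ref{lem:groups}(1), and both inclusions are equalities. Thus $\varphi$ preserves the peripheral structure. The exteriors are homeomorphic by Waldhausen's theorem \cite{Wa}, and the knots agree up to mirror image by the theorem of Gordon and Luecke \cite{GL}. This proves (2). \qed

\section{Computation of Knot Floer algebra $HW(\del_\infty(M\setminus K))$}

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
By Theorem \ref{thm:compute}, the $A_\infty$ algebra is quasi-isomorphic to the endomorphism dg algebra of a free resolution of $E=\Ind_P^G\epsilon$. Choose a basis $h,c$ of $P$, with $h$ the regular fiber for Seifert type. In both types $h$ is central in $S$. Put $x=h-\epsilon(h)$ and $y=c-\epsilon(c)$. The Koszul resolution of $E$ is
\[
\CK=\Z G\otimes_\Z{\textstyle\bigwedge}(e_1,e_2),\qquad d=r_x\iota_1+r_y\iota_2,
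\]
where $r$ denotes right multiplication and $\iota_j$ is the contraction dual to $e_j$.

Choose representatives $g$ of the double cosets $PgP$, including $g=1$. Consider the following elements of $\End_G(\CK)$:
\[
1,\qquad \vartheta=\iota_1,\qquad \xi_g=r_g\iota_2\ \ (g\in S),\qquad \zeta_g=r_g\iota_1\iota_2\ \ (\text{all }g).
\]
They are cocycles. For $\xi_g$ this holds because $[d,\xi_g]=[r_x,r_g]\iota_1\iota_2$ and $g$ commutes with $h$. We have $\vartheta\xi_g=-\xi_g\vartheta=\zeta_g$, and all other products of positive degree elements vanish because $\iota_j^2=0$. So these elements span a dg subalgebra with zero differential, isomorphic to $\CH(v,w)$. Here $v$ and $w$ count the double cosets inside and outside $S$.

We check that its inclusion is a quasi-isomorphism. The complex $\End_G(\CK)$ maps quasi-isomorphically to $\Hom_G(\CK,E)$, the Koszul complex of $x,y$ acting on $E$. As a $P$-module, $E$ is the direct sum of cyclic modules $E_g$, one for each double coset. Lemma \ref{lem:groups}(1) determines them, and their Koszul cohomology has the following $\Z$-bases:
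\[
\begin{array}{lll}
g=1: & E_g=\Z P/(x,y), & 1,\ \vartheta,\ \xi_1,\ \zeta_1;\\
g\in S\setminus P:\quad & E_g=\Z P/(x),\quad & \xi_g,\ \zeta_g;\\
g\notin S: & E_g=\Z P, & \zeta_g.
\end{array}
\]
This proves formality.

Lemma \ref{lem:groups}(2) gives the stated values of $v$ and $w$, since $S=G$ for torus knots and $S=P$ for malnormal type. The graded ring determines them: $v+1$ is the rank of $HW^1$, and $w$ is the rank of $HW^2/(HW^1\cdot HW^1)$.

For the unknot, use the solid torus model of Proposition \ref{prop:model}. Take $T$ to be the product of $S^1$ with a round circle in the flat square, and take $q$ off $T$ and off its axis. There are just two chords from $F$ to $\nu^*T$. So the Yoneda module is a perfect complex over $\Z[\Z]$ whose cohomology is finitely generated over $\Z$. Its endomorphism cohomology is then finitely generated over $\Z$ as well.
\end{proof}

\part{$C^0$-estimates for the moduli spaces}

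\section{Horizontal $C^0$ estimate at a wall}\label{sec:C0}

\begin{proof}[Proof of Proposition \ref{prop:wall}]
Let $a\in[-\delta,\delta]$ be the collar coordinate and $p_a$ its momentum. We use the same letters for their compositions with $u$. Over the collar the data split off the factor $T^*[-\delta,\delta]$. On this factor, with $\kappa=\eta^{-1}$,
\[
X_H=p_a\frac{\del}{\del a},\qquad \mathbf J\frac{\del}{\del a}=\kappa\frac{\del}{\del p_a}.
\]
Equation \eqref{eq:CR} therefore gives
\[
\del_tp_a=\kappa\,\del_\tau a,\qquad \del_\tau p_a=\kappa\,(p_a-\del_ta).
\]
By \eqref{eq:eta}, the form $\kappa\,d\tau$ is closed. Since $\Sigma$ is simply connected, $\kappa\,d\tau=df$ for a function $f$. The two equations combine to
\begin{equation}\label{eq:exact}
d(e^{-f}p_a)=\kappa e^{-f}\,(\del_\tau a\,dt-\del_ta\,d\tau).
\end{equation}

By hypothesis, the preimage of the collar under $\pi\circ u$ is a compact subset of the interior of $\Sigma$. Suppose that $\pi\circ u$ meets $W$. As $\Sigma$ is connected, $a$ then takes every value in $(0,\delta)$ or every value in $(-\delta,0)$. By Sard's theorem, some nonempty level set of $a$ is regular and compact, so it contains a circle. The vector field $(-\del_ta,\del_\tau a)$ is tangent to this circle. The right side of \eqref{eq:exact} takes on it the value $\kappa e^{-f}|\nabla a|^2>0$. So an exact form has nonzero integral over a circle, which is a contradiction.
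\end{proof}

\appendix

\section{Invariance of the dualizing module}\label{sec:appendix}

We recall why an invertible bimodule intertwines the inverse Serre functors, in the form used above. Let $G,G'$ have finite classifying spaces, and put $A=\C G$ and $B=\C G'$. Let $X$ be an invertible complex of $(A,B)$-bimodules, with inverse $X^{-1}$. Set $\omega=\RHom_G(\C,\C G)$, with $G$ acting on the second copy of $\C G$ from the other side, and define $\omega'$ likewise. Then
\begin{equation}\label{eq:omega}
\omega\otimes X\simeq\omega'\otimes X
\end{equation}
in the derived category of $G\times G'$-modules.

To see this, consider $\RHom_{B\otimes A^{op}}(X^{-1},B\otimes A)$ with its remaining $(A,B)$-bimodule structure. Applying the equivalence $X\otimes_B^L-$ to both arguments identifies it with
\[
\RHom_{A\otimes A^{op}}(A,X\otimes A)\simeq\RHom_G(\C,X\otimes\C G)\simeq\omega\otimes X .
\]
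The last step untwists the diagonal action on $X\otimes\C G$, and uses a finite free resolution of $\C$. After untwisting, the remaining action of $G$ is diagonal. Applying $-\otimes_A^LX$ instead gives $\omega'\otimes X$. This proves \eqref{eq:omega}.

Let $K$ be as in Theorem \ref{thm:rigid}, and let $\widetilde N$ be the universal cover of its exterior. It is contractible, and its boundary is a union of planes indexed by $G/P$. Poincar\'e--Lefschetz duality gives
\[
H^i(G;\C G)\cong H_{3-i}(\widetilde N,\del\widetilde N;\C)\cong\widetilde H_{2-i}(\del\widetilde N;\C).
\]
Hence $\omega\simeq D[-2]$, and for two such knots \eqref{eq:omega} gives $D\otimes X\simeq D'\otimes X$. For the unknot, $G=\Z$ and $\omega\simeq\C[-1]$. Comparing the top nonzero cohomological degrees in \eqref{eq:omega} shows that $\C[\Z]$ is not derived equivalent to the group algebra of a nontrivial knot.

\end{document}
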